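\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\im}{im}

\title{The action of $\Out(F_n)$ on characters in products of $\SL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky conjectured that almost every representation of a free group of rank $n\geq3$ in a non-compact semisimple group is redundant or primitive-stable. We disprove this for $n=3$ and the group $\SL(\R)^4$. For every $n\geq5$ we also find an open set of counterexamples in products of copies of $\SL(\Q_p)$.
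\end{abstract}

\maketitle

\section{Introduction and statements}

Let $F_n$ be a free group of rank $n\geq 3$, and let $G$ be a non-compact semisimple group over a local field. The group $\Aut(F_n)$ acts by precomposition on $\Hom(F_n,G)\simeq G^n$, preserving the Haar measure, and $\Out(F_n)$ acts on characters.

Two kinds of representations play opposite roles in this action. A representation is \emph{redundant} if some proper free factor of $F_n$ has dense image in $G$. It is \emph{primitive-stable} if its orbit map, with values in the symmetric space or the building of $G$, sends the axes of the primitive elements to uniform quasi-geodesics. Minsky \cite{Mi} introduced the second notion for $\mathrm{PSL}_2(\mathbb C)$ and proved that primitive-stable characters form a domain of discontinuity. Gelander and Minsky \cite{GM} proved that the action on redundant representations is ergodic for the simple groups of characteristic zero that are simply connected or archimedean. The \emph{dynamical decomposition conjecture} says that nothing else happens.

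\begin{conjecture}[Lubotzky, see {\cite[\S3]{Ge}}]
Almost every representation of $F_n$ in $G$ is redundant or primitive-stable.
\end{conjecture}

Gelander records it in his discussion of non-compact semisimple groups, with no further hypothesis on $G$; see also \cite{Lu,Ca}. Over a non-archimedean field the bounded representations form an open set and must be left aside. With this proviso, Glasner \cite{Gl} proved it for $\SL(\Q_p)$.

Our main result exhibits a third kind of behaviour. For a representation $\rho$ in a product, we denote its coordinates by $\rho_i$.

\begin{theorem}\label{real}
Let $N\geq4$ and $G=\SL(\R)^N$. There exist $\varphi\in\Aut(F_3)$, of infinite order in $\Out(F_3)$, and a set $\K\subset\Hom(F_3,G)$ of positive measure, with the following properties.
\begin{enumerate}
\item The set $\K$ is $\varphi$-invariant, its set of characters is compact, and almost all of these characters are recurrent under $\varphi$.
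\item For every proper free factor $H$ of $F_3$ there is an index $i$ such that $\rho_i|_H$ is Schottky for all $\rho\in\K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
No element of $\K$ is redundant or primitive-stable. Hence Lubotzky's conjecture is false.
\end{corollary}

Because of the recurrence, the conjecture cannot be repaired by replacing primitive-stable characters with another domain of discontinuity. Over $\Q_p$ the failure occurs on an open set, and in all large ranks.

\begin{theorem}\label{padic}
Let $p$ be a prime, $n\geq5$, $N\geq12$ and $G=\SL(\Q_p)^N$. There is a non-empty compact open set $U\subset\Hom(F_n,G)$ in which almost every representation has dense image, and none is redundant or primitive-stable.
\end{theorem}

Our groups are semisimple but not simple, and we say nothing about the conjecture for simple groups such as $\SL(\mathbb C)$. Over $\R$ we treat only the rank $3$, and we do not claim that the elements of $\K$ have dense image.

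The idea comes from the work of March\'e and Wolff \cite{MW} on surface groups. Their proof of ergodicity, which extends a method of Goldman and Xia, rests on the fact that the Dehn twist along a curve with elliptic image acts as a rotation. A single such curve is then enough to produce recurrence and ergodicity. We keep the rotations, but we distribute them among the factors of $G$. In Theorem \ref{real}, $\varphi$ acts on traces as a product of twists along two curves of a four-holed sphere. In two coordinates the first curve is elliptic and the second is very long, and in the other two the roles are exchanged. In each coordinate the rotation brings the orbit back. Yet no primitive element is elliptic in all coordinates at once.

Two other ideas are borrowed. Gelander and Minsky \cite{GM} used Whitehead's lemma to share the primitive elements between two representations; their pairs lie in a domain of discontinuity. KAM theory was applied to compact character varieties by Brown \cite{Br} and by Forni, Goldman, Lawton and Matheus \cite{FGLM}.

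Section \ref{S2} collects the results that we quote. In Section \ref{S3} we show that every proper free factor can be moved, by a certain dihedral group, to a position where ping-pong applies. In Section \ref{S4} we find elliptic fixed points of $\varphi$ inside the ping-pong regions. Theorem \ref{real} is proved in Section \ref{S5}. Section \ref{S6} proves Theorem \ref{padic} and depends only on Section \ref{S2}.

\section{Reminders and notation}\label{S2}

\subsection{Words}
Fix a basis of $F_n$, and write $|\gamma|$ for the cyclically reduced length of $\gamma$. A reduced word \emph{occurs} in a subgroup $H$ if it is a subword of a cyclically reduced conjugate of an element of $H$. A word occurs if and only if its inverse does. The Whitehead graph $\Wh(H)$ has the $2n$ letters as vertices, and an edge $\{\ell^{-1},\ell'\}$ whenever $\ell\ell'$ occurs in $H$. A graph is \emph{$2$-connected} if it is connected and has no cut vertex. This property is preserved when we attach a path along its endpoints to two distinct vertices.

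\begin{lemma}[Whitehead, see \cite{St}]\label{wh}
If $H$ is a proper free factor, then $\Wh(H)$ is not $2$-connected.
\end{lemma}

We also use Serre's lemma \cite[I.6.5]{Se}: a group generated by $h_1,\dots,h_m$ and acting on a tree fixes a point as soon as each $h_i$ and each $h_ih_j$ does.

\begin{lemma}\label{notPS}
Let $\varphi$ have infinite order in $\Out(F_n)$. Suppose that for each $\gamma$ the translation lengths of $\rho(\varphi^k\gamma)$, $k\in\Z$, are bounded. Then $\rho$ is not primitive-stable.
\end{lemma}

\begin{proof}
If it were, the translation length of $\rho(\gamma)$ would be at least $c|\gamma|$ for all primitive $\gamma$, with $c>0$. So $|\varphi^k\gamma|$ would be bounded for each primitive $\gamma$ of length at most $2$. Only finitely many outer automorphisms satisfy such bounds \cite[proof of Lemma 3.4]{Mi}.
\end{proof}

\subsection{Schottky representations}
A representation $\sigma$ of a finitely generated free group $P$ in $\SL(\R)$ is \emph{Schottky} if it is faithful and discrete and all non-trivial elements have hyperbolic image. It then induces an equivariant embedding $\omega\mapsto\sigma(\omega)$ of $\partial P$ in $\mathbb P^1(\R)$. We need two standard consequences of the ping-pong description of these groups.
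\begin{itemize}
\item[-] In a neighbourhood of $\sigma$, the spectral radii of non-trivial elements are bounded away from $1$.
\item[-] Suppose that $\sigma_j\to\sigma$, $g_j\to\omega^+$ and $g_j^{-1}\to\omega^-$, with $\omega^\pm\in\partial P$. Then $\|\sigma_j(g_j)\|\to\infty$, and $\sigma_j(g_j)$ converges projectively to a matrix with image $\sigma(\omega^+)$ and kernel $\sigma(\omega^-)$.
\end{itemize}
A representation of $\langle x,y\rangle$ with $\tr[x,y]<-2$ is Schottky, being the holonomy of a one-holed torus \cite{Go1}.

\subsection{Stability}
\begin{theorem}[R\"ussmann \cite{Ru}]\label{russ}
Let $f$ be a real analytic area-preserving map of a surface, and consider a fixed point where $df$ has eigenvalues $e^{\pm2i\pi\omega}$ with $\omega$ Diophantine. Then every neighbourhood of this point contains an invariant neighbourhood.
\end{theorem}

\section{Search for a Schottky position}\label{S3}

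Until the end of Section \ref{S5}, we write $F_3=\langle x,y,a\rangle$ and $P=\langle x,y\rangle$. Define automorphisms by the images of $(x,y,a)$:
\begin{align*}
\iota&:(x^{-1},\,y^{-1},\,a^{-1}), & \lambda&:(x,\,aya^{-1},\,a),\\
\mu&:(y,\,x,\,y^2ax^{-2}), & \kappa=\lambda\mu&:(aya^{-1},\,x,\,ay^2x^{-2}).
\end{align*}
One checks that $\kappa^2$ is the conjugation by $ay^2$. So $\iota$ and $\kappa$ are involutions in $\Out(F_3)$. Let $D$ be the group that they generate.

\subsection{Ping-pong}
Given $\xi,\eta\in\partial P$, put $\im(a)=\ker(a^{-1})=\xi$ and $\ker(a)=\im(a^{-1})=\eta$. A subgroup $H$ is \emph{$(\xi,\eta)$-transverse} if every word $\ell g\ell'$ occurring in $H$, with $\ell,\ell'\in\{a^{\pm1}\}$ and $g\in P$ possibly trivial, satisfies:
\begin{itemize}
\item[(T1)] $g$ does not begin with the first eight letters of $\ker(\ell)$, and $g^{-1}$ does not begin with the first eight letters of $\im(\ell')$;
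\item[(T2)] $g\cdot\im(\ell')\neq\ker(\ell)$.
\end{itemize}
Let $\sigma$ be a Schottky representation of $P$, and let $M$ be a real matrix of rank one. We say that $\rho\in\Hom(F_3,\SL(\R))$ is \emph{close to $(\sigma,M)$} if $\rho|_P$ is close to $\sigma$ and some scalar multiple of $\rho(a)$ is close to $M$.

\begin{lemma}\label{pp}
Suppose that $M$ has image $\sigma(\xi)$ and kernel $\sigma(\eta)$. If $\rho$ is close enough to $(\sigma,M)$, then $\rho|_H$ is Schottky for every finitely generated $(\xi,\eta)$-transverse subgroup $H$.
\end{lemma}

\begin{proof}
We claim that there is $\delta>0$ with the following property. Let $\rho|_P$ be close to $\sigma$, let $\ell g\ell'$ satisfy (T1) and (T2), and let $v$ be a unit vector within angle $\delta$ of $\sigma(\im\ell')$. Then $\rho(g)v$ has norm at least $\delta$ and makes an angle at least $\delta$ with $\sigma(\ker\ell)$.

Otherwise, take a sequence of counterexamples with $\delta\to0$, $\rho|_P\to\sigma$ and $\ell,\ell'$ constant. If $g$ is constant along a subsequence, we contradict (T2). If not, we may suppose that $g\to\omega^+$ and $g^{-1}\to\omega^-$. By (T1), $\omega^-\ne\im\ell'$ and $\omega^+\neq\ker\ell$. Hence $\rho(g)v$ tends to infinity in the direction $\sigma(\omega^+)\neq\sigma(\ker\ell)$. This proves the claim.

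If $\rho$ is close to $(\sigma,M)$, then $\rho(a)$ has large norm, and $\rho(a)^{-1}$ is projectively close to the adjugate of $M$. So, for $\ell=a^{\pm1}$, the matrix $\rho(\ell)$ sends the vectors at angle at least $\delta$ from $\sigma(\ker\ell)$ to within angle $\delta$ of $\sigma(\im\ell)$, and multiplies their norms by at least $2/\delta$.

Consider a cyclic word $\ell_1g_1\cdots\ell_mg_m$ of $H$ with $m\geq1$. Its image maps the cone of angle $\delta$ around $\sigma(\im\ell_1)$ into itself and at least doubles norms there. So its spectral radius is at least $2$. The other elements of $H$ are conjugate into $P$. Thus the non-trivial elements of $H$ have spectral radii bounded away from $1$, and $\rho|_H$ is Schottky.
\end{proof}

\subsection{Three criteria}
Call \emph{special} the eight words $u^2v^2u^{-2}v^{-2}$, where one of $u,v$ is $x^{\pm1}$ and the other is $y^{\pm1}$. This set of words is stable under inversion and under $\iota$. We say that $H$ is \emph{full} if a special word occurs in it. In that case $\Wh(H)$ contains the cycle $(u,u^{-1},v,v^{-1})$.

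Put
\[
g_+=y^2x^{-2},\qquad g_-=x^{-2}y^2,\qquad e=g_+^{-1}g_-,\qquad T_\pm=ag_\pm a .
\]
We will use five ends of $P$:
\begin{align*}
\xi_+&=e^{\infty}=(x^2y^{-2}x^{-2}y^2)^\infty, & \eta_+&=g_+\xi_+=(x^{-2}y^2x^2y^{-2})^\infty,\\
\xi_-&=e^{-\infty}=(y^{-2}x^2y^2x^{-2})^\infty, & \eta_-&=g_+\xi_-=(y^2x^{-2}y^{-2}x^2)^\infty,\\
\zeta&=\mu(x^{-2}\xi_+)=(x^{-2}y^{-2}x^2y^2)^\infty.
\end{align*}
Each of them has the form $w^\infty$ with $w$ special, and its stabilizer is $\langle w\rangle$.

\begin{lemma}\label{crit}\leavevmode
\begin{enumerate}
\item If $H$ is not full and neither $T_+$ nor $T_-$ occurs in it, then $H$ is $(\xi_+,\eta_+)$-transverse.
\item If $H$ is not full and $a^2$ does not occur in it, then $H$ is $(\zeta,\zeta)$-transverse.
\item Suppose there is a letter $u$ such that, in every word $\ell g\ell'$ occurring in $H$ with $g\neq1$, the word $g$ begins with $u$ and ends with $u^{-1}$. Then $H$ is $(\xi_+,\eta_+)$-transverse or $(\xi_-,\eta_-)$-transverse.
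\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), condition (T1) holds because $H$ is not full. For the same reason, no non-trivial $g$ that occurs in $H$ fixes one of our five ends. This proves (2).

For (1) it remains to consider the words $aga$ with $g\xi_+=\eta_+$, that is, $g=g_+e^j$. For $j=0$ and $j=1$ we get $T_+$ and $T_-$. For other $j$, the reduced word $g$ contains $e^{\pm1}$, which is special.

In (3), choose the sign $+$ if $u=y^{\pm1}$ and the sign $-$ if $u=x^{\pm1}$. Then neither end begins with $u$, and (T1) holds. If $g\neq1$, then $g\cdot\im(\ell')$ begins with $u$, so (T2) holds. If $g=1$, then (T2) just says that $\xi_\pm\neq\eta_\pm$.
\end{proof}

\subsection{Changing the basis}
Let $|\gamma|_a$ be the number of letters $a^{\pm1}$ in the cyclic reduction of $\gamma$. It is preserved by $\iota$ and $\mu$. Note that $\lambda^{-1}=\mu\kappa^{-1}$. The occurrence of $T_+$ or of $T_-$ gives a path through all the vertices of the Whitehead graph:
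\begin{equation}\label{paths}
T_+:\ (a^{-1},y,y^{-1},x^{-1},x,a),\qquad T_-:\ (a^{-1},x^{-1},x,y,y^{-1},a).
\end{equation}

\begin{lemma}\label{change}
Let $H$ be a proper free factor.
\begin{enumerate}
\item If $H$ is full, then $\lambda^{-1}H$ is not.
\item If $a^2$ occurs in $\lambda^{-1}H$, then $a^2$ or one of the words $y^{\pm1}ax^{\pm1}$ occurs in $H$.
\item The word $T_+$ does not occur in both $H$ and $\kappa^{-1}H$.
\item Suppose that $T_-$ occurs in $H$. Then $|\kappa^{-1}\gamma|_a\geq|\gamma|_a$ for all $\gamma\in H$. The inequality is strict if the cyclic reduction of $\gamma$ involves both $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\lambda^{-1}$ replaces each syllable $y^j$ by $a^{-1}y^ja$. In this process only letters $a^{\pm1}$ can cancel.

(1) An edge of $\Wh(H)$ from $x^{\pm1}$ to $y^{\pm1}$ gives two edges of $\Wh(\lambda^{-1}H)$, one from the first vertex to $a^{-1}$ and one from the second to $a$. Since $H$ is full, in the latter graph $a^{-1}$ is joined to $x$ and $x^{-1}$, and $a$ is joined to $y$ and $y^{-1}$. If $\lambda^{-1}H$ were full, this graph would be $2$-connected, contradicting Lemma \ref{wh}.

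(2) The exponent of $a$ between two consecutive letters of $P$ increases by one if these are $y^{\pm1}$ then $x^{\pm1}$. It decreases by one for the opposite order, and is otherwise unchanged. The assertion follows.

(3) The map $\mu$ sends $aga$ to $y^2a\,(x^{-2}\mu(g)y^2)\,ax^{-2}$, and $x^{-2}\mu(g_+)y^2=1$. So if $T_+$ occurs in $\kappa^{-1}H$, then $a^2$ occurs in $\lambda^{-1}H$. By (2), $\Wh(H)$ contains either the edge $\{a,a^{-1}\}$, or two edges of the form $\{a,y^{\pm1}\}$ and $\{a^{-1},x^{\pm1}\}$. In both cases, adding the first path of \eqref{paths} would make it $2$-connected.

(4) We have $|\kappa^{-1}\gamma|_a=|\lambda^{-1}\gamma|_a$. There is nothing to prove if the cyclic word $\gamma$ has no letter $y^{\pm1}$ or is a power of $y$. Otherwise, let $m\geq 1$ be its number of $y$-syllables. Let $j$ be its number of subwords $ay^{\pm1}$ and $y^{\pm1}a^{-1}$; these are the ones giving an edge from $a^{-1}$ to $y^{\pm1}$. Then $j\leq|\gamma|_a$, and
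\[
|\lambda^{-1}\gamma|_a-|\gamma|_a=2(m-j).
\]
By Lemma \ref{wh}, some inner vertex of the second path of \eqref{paths} separates the vertices on its left from those on its right. If it is $x^{\pm1}$, then $j=0<m$. If it is $y^{\pm1}$, then the vertex $a$ is joined only to $y$ and $y^{-1}$. Counting the ends of the $y$-syllables then gives
\[
2m\geq|\gamma|_a+j\geq2j .
\]
In case of equality, $\gamma$ alternates between letters $a^{\pm1}$ and $y$-syllables, so it does not involve $x$.
\end{proof}

\subsection{The search}

\begin{proposition}\label{search}
For every proper free factor $H$ of $F_3$ there is $\theta\in D$ such that one of the following holds: $\theta^{-1}H$ is $(\xi_+,\eta_+)$-transverse; $\theta^{-1}H$ is $(\xi_-,\eta_-)$-transverse; $\mu\theta^{-1}H$ is $(\zeta,\zeta)$-transverse.
\end{proposition}

\begin{proof}
We may suppose that $H$ has rank $2$, and we are free to move it by $D$.

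\emph{Case 1: some group in the $D$-orbit of $H$ is full.} We may take this group to be $H$. Then $\iota H$ is full too. By Lemma \ref{change}(1), neither $\lambda^{-1}H$ nor $\lambda^{-1}\iota H$ is full. If $a^2$ fails to occur in one of them, we conclude by Lemma \ref{crit}(2), since $\lambda^{-1}=\mu\kappa^{-1}$.

So suppose that $a^2$ occurs in both. We claim that it occurs in $H$. If not, Lemma \ref{change}(2), applied to $H$ and to $\iota H$, shows that a word $y^{\pm1}ax^{\pm1}$ and a word $x^{\pm1}ay^{\pm1}$ occur in $H$. Then each of $a$, $a^{-1}$ is joined to two distinct vertices of the cycle given by fullness. So $\Wh(H)$ is $2$-connected, which is absurd.

Hence $\Wh(H)$ contains the edge $\{a,a^{-1}\}$. By Lemma \ref{wh}, $a$ and $a^{-1}$ cannot be joined to two different vertices of the cycle. If one of them is joined to the cycle then so is the other, since an $a$-syllable has two ends. So they have at most one neighbour $u$ on the cycle, and it is the same for both. This is the hypothesis of Lemma \ref{crit}(3).

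\emph{Case 2: no group in the orbit is full.} By Lemma \ref{crit}(1), it is enough to find one in which neither $T_+$ nor $T_-$ occurs. Suppose that there is none. Let $h_1,h_2$ be a basis of $H$, and move this basis by $D$ so as to minimize
\[
|h_1|_a+|h_2|_a+|h_1h_2|_a .
\]
The map $\iota$ preserves this sum and exchanges $T_+$ with $T_-^{-1}$. So we may assume that $T_+$ occurs in $H$. By Lemma \ref{change}(3), $T_-$ occurs in $H'=\kappa^{-1}H$.

In particular $H'$ fixes no point in the tree of the amalgam $\langle x,a\rangle*_{\langle a\rangle}\langle y,a\rangle$. By Serre's lemma, the cyclic reduction of one of $\kappa^{-1}h_1$, $\kappa^{-1}h_2$, $\kappa^{-1}(h_1h_2)$ involves both $x$ and $y$. Apply Lemma \ref{change}(4) to $H'$, recalling that $\kappa^2$ is inner. We find that the sum is strictly larger for $H$ than for $H'$, which contradicts minimality.
\end{proof}

For each sign, call \emph{centre} a pair $(\sigma_\pm,M_\pm)$, where $\sigma_\pm$ is a Schottky representation of $P$ and $M_\pm$ has image $\sigma_\pm(\xi_\pm)$ and kernel $\sigma_\pm(\eta_\pm)$.

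\begin{corollary}\label{regions}
Fix a centre of each sign, and let $V_\pm$ be the open set of characters of the representations that are sufficiently close to $(\sigma_\pm,M_\pm)$. Then for every proper free factor $H$ there are $\theta\in D$ and a sign such that every representation with character in $V_\pm$ is Schottky on $\theta^{-1}H$.
\end{corollary}

\begin{proof}
In the first two cases of Proposition \ref{search}, apply Lemma \ref{pp}. For the third, note that $\mu^{-1}(a)=x^{-2}ay^2$. If $\rho$ is close to $(\sigma_+,M_+)$, then $\rho\mu^{-1}$ is close to
\[
\bigl(\sigma_+\mu^{-1},\ \sigma_+(x^{-2})M_+\sigma_+(y^2)\bigr).
\]
The image and the kernel of this matrix both equal $\sigma_+(x^{-2}\xi_+)=\sigma_+\mu^{-1}(\zeta)$. By Lemma \ref{pp}, $\rho\mu^{-1}$ is Schottky on $\mu\theta^{-1}H$.
\end{proof}

\section{Coordinates and elliptic fixed points}\label{S4}

\subsection{Trace coordinates}
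We regard $x^2$, $x^{-2}a$, $y^2$ and $(ay^2)^{-1}$ as the boundary curves of a four-holed sphere. Omitting $\rho$ from the notation, put
\begin{gather*}
t_1=\tr(x^2),\quad t_2=\tr(x^{-2}a),\quad t_3=\tr(y^2),\quad t_4=\tr(ay^2),\\
X=\tr(a),\quad Y=\tr(ag_+),\quad Z=\tr(x^2y^2),\\
Y'=\tr(ag_-),\quad Z'=\tr(x^2ay^2a^{-1}),\\
c_X=t_1t_2+t_3t_4,\quad c_Y=t_2t_3+t_1t_4,\quad c_Z=t_1t_3+t_2t_4 .
\end{gather*}
The character variety of the four-holed sphere is Fricke's hypersurface \cite{Go2}
\begin{equation}\label{cubic}
X^2+Y^2+Z^2+XYZ=c_XX+c_YY+c_ZZ+4-\textstyle\sum t_i^2-\prod t_i ,
\end{equation}
and on it we have
\[
Y+Y'=c_Y-XZ,\qquad Z+Z'=c_Z-XY .
\]
We work in the $D$-invariant open set where $\tr x>2$ and $\tr y>2$. There $x$ and $y$ are determined by their squares. So the seven traces $t_i,X,Y,Z$ determine the character of $F_3$. Near an irreducible real representation with $Z\neq Z'$, the functions $(t_1,\dots,t_4,X,Y)$ are analytic coordinates on the space of real characters.

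The involution $\iota$ replaces $Y$ by $Y'$ and fixes the six other traces. The involution $\kappa$ exchanges $t_1$ and $t_3$, fixes $t_2$ and $t_4$, and sends $(X,Y,Z)$ to $(Y,X,Z')$. Hence $\iota'=\kappa\iota\kappa$ fixes the $t_i$, $Y$ and $Z'$, and sends $X$ to $c_X-YZ'-X$.

Both $\iota$ and $\iota'$ reverse the area form $dX\wedge dY/(Z-Z')$ on the level surfaces of $(t_1,\dots,t_4)$. So this form is preserved by
\[
\varphi=\iota'\iota .
\]
The common fixed points of $\iota$ and $\iota'$ are given by
\begin{equation}\label{fix}
Y=Y',\qquad YZ'=c_X-2X .
\end{equation}

\begin{lemma}\label{mult}
At a solution of \eqref{fix} with $Z\neq Z'$, the differential of $\varphi$ on the level surface has trace
\[
\tau=(Z-XY)(Z'-XY)-2 .
\]
\end{lemma}

\begin{proof}
Move all the terms of \eqref{cubic} to the left. At our point, the partial derivatives with respect to $X$, $Y$, $Z$ are $Y(Z-Z')$, $0$ and $Z-Z'$. So on the tangent plane we have $dZ=-Y\,dX$, and therefore $dZ'=-X\,dY$. In the coordinates $(dX,dY)$, the differentials of $\iota$ and $\iota'$ are
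\[
\begin{pmatrix}1&0\\ XY-Z&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-1&XY-Z'\\0&1\end{pmatrix}.
\]
Their product has trace $\tau$.
\end{proof}

\subsection{Explicit centres}
For $m,t>0$ and $\nu<0$, put $s=(1-m^2/\nu)/t$ and
\[
A=\begin{pmatrix}(t-\nu s)/m&1\\-1&0\end{pmatrix},\qquad
B=\begin{pmatrix}s&-m\\ m/\nu&t\end{pmatrix},\qquad
M=\begin{pmatrix}0&0\\-m/\nu&s\end{pmatrix}.
\]
Then $A,B\in\SL(\R)$. When their traces exceed $2$, define $\sigma$ on $P$ by $\sigma(x^{-2})=A$ and $\sigma(y^2)=B$, taking the square roots of positive trace. We have
\begin{equation}\label{vals}
t_1=\frac{t-\nu s}{m},\qquad t_3=s+t,\qquad Z=\frac{t^2-\nu}{m}-\frac m\nu .
\end{equation}
For $v=(0,1)$ and $w=(s,m/\nu)$ one finds $BAv=w$ and $ABv=\nu w$. Hence $\sigma(e)v=\nu v$. The matrix $M$ has image $\R v$ and kernel $\R w=\R\,\sigma(g_+)v$. So, if $\sigma$ is Schottky, then $(\sigma,M)$ is a centre, of sign $+$ if $|\nu|>1$ and of sign $-$ if $|\nu|<1$.

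The identity $\tr[x^2,y^2]-2=(\tr x)^2(\tr y)^2(\tr[x,y]-2)$ shows that $\tr[x,y]<-2$ is equivalent to
\begin{equation}\label{schottky}
2-\nu-\nu^{-1}>4(t_1+2)(t_3+2).
\end{equation}
Put $t_0=\sqrt{1+m^2}$ and take $t=t_0$. We make two choices.
\begin{itemize}
\item[-] Let $m=10$ and $\nu\to-\infty$. Then $t_3\to t_0+t_0^{-1}$ and $t_1\sim|\nu|/(10t_0)$.
\item[-] Let $m=1/10$ and $\nu\to0^-$. Then $t_1\to10t_0+(10t_0)^{-1}$ and $t_3\sim1/(100t_0|\nu|)$.
\end{itemize}
In both cases $t_1,t_3>2$ eventually, and the ratio of the right side of \eqref{schottky} to the left side tends to
\[
\frac{4\,(\sqrt{101}+1/\sqrt{101}+2)}{10\sqrt{101}}<\frac12 .
\]
For each sign, fix $m$ and $\nu$ in this way so that \eqref{schottky} holds. This gives our two centres $(\sigma_\pm,M_\pm)$, and the open sets $V_\pm$ of Corollary \ref{regions}.

\subsection{Fixed points near the centres}

\begin{proposition}\label{ell}
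Each of the sets $V_\pm$ contains an analytic arc of solutions of \eqref{fix}, with $Z\neq Z'$, along which $\tau$ takes all the values in $(-2,2)$.
\end{proposition}

\begin{proof}
Fix the sign, and let $t$ vary near $t_0$. We look for $\rho$ with $\rho|_P=\sigma$ and $\rho(a)=L/\eps$, where $L$ is a real matrix and $\eps>0$ is small. The functions $X,Y,Y',t_2,t_4$ are linear in $\rho(a)$, and in this paragraph and the next we evaluate them on $L$. We normalize $L$ by $t_4=1$. The condition $\det\rho(a)=1$ and the equations \eqref{fix} become
\begin{equation}\label{sys}
\begin{gathered}
\det L=\eps^2,\qquad Y=Y',\\
Y\bigl(t_2t_4-XY+\eps^2(t_1t_3-Z)\bigr)=\eps^2(c_X-2X).
\end{gathered}
\end{equation}
For $\eps=0$, the matrix $L=M$ is a solution. Indeed it satisfies
\[
Y=Y'=0,\qquad X=s,\qquad t_2=-m/\nu>0,\qquad t_4=1 .
\]

At this solution, the differentials of the three equations with respect to $L$ span the same space as $d\det$, $Y$ and $Y'$. The plane $\{Y=Y'=0\}$ is spanned by $M$ and by the analogous rank one matrix $M^*$ built from the other eigenvector of $\sigma(e)$. These two matrices have distinct images and distinct kernels, so $\det(M+zM^*)$ is a non-zero multiple of $z$. The common kernel of the three differentials is therefore $\R M$, which is transverse to the hyperplane $t_4=1$. The implicit function theorem gives an analytic solution $L(t,\eps)$ of \eqref{sys}, with $L(t,0)=M$. By \eqref{vals}, $c_X-2X=t(1-1/\nu)$ at $L=M$. So the last equation gives
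\[
\lim_{\eps\to0}\frac{XY}{\eps^2}=\frac{st(1-1/\nu)}{-m/\nu}=\frac{1-\nu}{m}+m-\frac m\nu .
\]

Now return to the traces of $\rho$ itself. Using \eqref{vals} again, we obtain, as $\eps\to0$,
\[
Z-XY\longrightarrow\frac{t^2-1-m^2}{m},\qquad \eps^2(Z'-XY)\longrightarrow-\frac m\nu>0 ,
\]
uniformly for $t$ near $t_0$. Choose a small $\delta>0$, and then a much smaller $\eps$. The arc $t\in[t_0-\delta,t_0+\delta]$ lies in $V_\pm$, and $Z\ne Z'$ on it. By Lemma \ref{mult}, $\tau<-2$ at its first endpoint and $\tau>2$ at the second.
\end{proof}

\section{Failure of the decomposition}\label{S5}

Let $D_0$ be the subgroup of $D$ generated by $\iota$ and $\varphi$. It is normalized by $\kappa$, and $D=D_0\cup\kappa D_0$.

\begin{proposition}\label{KAM}
Each of the sets $V_\pm$ contains a compact $D_0$-invariant set $K_\pm$ of positive measure. Moreover $\varphi$ has infinite order in $\Out(F_3)$.
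\end{proposition}

\begin{proof}
Choose a point $\chi_0$ with $|\tau|<2$ on the arc of Proposition \ref{ell}, and write $\mathbf t=(t_1,\dots,t_4)$. Since $1$ is not an eigenvalue on the level surface, $\chi_0$ extends to an analytic family $\chi(\mathbf t)$ of fixed points of $\varphi$, one on each nearby level surface. By uniqueness, this family contains the arc near $\chi_0$. So $\tau$ is a non-constant analytic function of $\mathbf t$, and the rotation number at $\chi(\mathbf t)$ is Diophantine for almost every $\mathbf t$. In particular $\varphi$ has infinite order.

Let $W$ be a compact neighbourhood of $\chi_0$ with $W\cup\iota W\subset V_\pm$. Let $K$ be the compact set of characters whose whole $\varphi$-orbit lies in $W$. By Theorem \ref{russ}, for almost every $\mathbf t$ near $\mathbf t(\chi_0)$, the set $K$ contains a neighbourhood of $\chi(\mathbf t)$ in its level surface. By Fubini's theorem, $K$ has positive measure. Since $\iota\varphi\iota=\varphi^{-1}$, we can take $K_\pm=K\cup\iota K$.
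\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Write $[\rho]$ for the character of $\rho$. Let $\K$ be the set of representations such that
\[
[\rho_1]\in K_+,\qquad[\rho_2]\in K_-,\qquad[\rho_3\kappa]\in K_+,\qquad[\rho_4\kappa]\in K_-,
\]
and $[\rho_i]\in K_+$ for $i>4$. It has positive measure, it is $D_0$-invariant, and its set of characters is compact. In each factor $\varphi$ preserves the area form and the $t_i$, hence a smooth measure. So the recurrence follows from Poincar\'e's theorem.

Let $H$ be a proper free factor, and take $\theta$ and the sign given by Corollary \ref{regions}. If $\theta\in D_0$, let $i=1$ or $i=2$ according to the sign. If $\theta\in\kappa D_0$, let $i=3$ or $i=4$. For every $\rho\in\K$ we then have $[\rho_i\theta]\in K_\pm\subset V_\pm$. So $\rho_i\theta$ is Schottky on $\theta^{-1}H$, which means that $\rho_i$ is Schottky on $H$.
\end{proof}

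\begin{proof}[Proof of Corollary \ref{cor}]
By (2), every proper free factor has discrete image in $G$. By (1) and Lemma \ref{notPS}, no element of $\K$ is primitive-stable.
\end{proof}

\section{The $p$-adic case}\label{S6}

Over $\Q_p$, a map which is tangent to the identity at a fixed point preserves all small balls around it. This replaces Theorem \ref{russ}. We take for $\varphi$ a commutator of two twists, one of which is tangent to the identity in each coordinate.

\subsection{Two twists}
Let $a_1,a_2,b_1,b_2,c_1,\dots,c_k$ be a basis of $F_n$, where $k=n-4\geq1$, and put $c=c_1^2\cdots c_k^2$. Let
\[
F_a=\langle a_1,a_2,c_1,\dots,c_k\rangle,\qquad R_a=\{a_1c^{\pm1},\ a_1a_2^{\pm1},\ a_2c^{\pm1}\}.
\]
If $r\in R_a$ has first letter $\ell$, we say that $H$ \emph{winds around} $r$ if $r\ell$ occurs in $H$. If it does not, then $r^2$ does not occur in $H$ for the basis in which $r$ replaces $\ell$.

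We say that $H$ is \emph{$a$-full} if it winds around both words $a_2c^{\pm1}$, and also around both words $a_1c^{\pm1}$ or both words $a_1a_2^{\pm1}$. Define $F_b$, $R_b$ and $b$-fullness by exchanging $a_i$ and $b_i$.

If $H$ is $a$-full, then $\Wh(H)$ contains the path $(c_1,c_1^{-1},c_2,\dots,c_k^{-1})$. The vertices $a_2^{\pm1}$ are joined to both its ends, and each of $a_1^{\pm1}$ is joined to two of the vertices already named. By Lemma \ref{wh}:
\begin{equation}\label{notboth}
\text{a proper free factor is never both $a$-full and $b$-full.}
\end{equation}

Let $N_b$ be the intersection of the normal closures in $F_b$ of the six elements $r^3$, $r\in R_b$. Then $[N_b,N_b]$ is a non-trivial normal subgroup of $F_b$. Choose in it a cyclically reduced word $u$ which is not a proper power and contains the six words $r\ell$. For example, take $u=u_0gu_0g^{-1}$ without cancellation, where $u_0$ belongs to this subgroup and $g$ contains these six words and a very high power of $c_1$.

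Fix a large integer $q$. Let $\alpha$ send $a_1$ to $a_1u^q$ and fix the other generators. Define $N_a$ and $\beta$ by symmetry.

\begin{lemma}\label{grow}
If $H$ is not $b$-full, then $|\alpha^{\pm1}\gamma|\geq|\gamma|$ for all $\gamma\in H$. The inequality is strict if the cyclic reduction of $\gamma$ involves $a_1$.
\end{lemma}

\begin{proof}
Cut the cyclic word $\gamma$ at its letters $a_1^{\pm1}$. Each piece $S$ is left unchanged, or is replaced by $u^{\pm q}S$, $Su^{\mp q}$ or $u^{\pm q}Su^{\mp q}$. At least one piece changes, and the letters $a_1^{\pm1}$ do not cancel.

No piece contains $u^{\pm1}$, so fewer than $|u|$ letters cancel at each of its ends. For $q\geq2$, every piece that changes therefore becomes longer, except possibly a conjugated piece of length less than $2|u|$. There are finitely many such words $S$. None of them commutes with $u$, since $u$ is not a proper power. So they too become longer when $q$ is large.
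\end{proof}

Put $\varphi=\alpha\beta\alpha^{-1}\beta^{-1}$, and define
\[
\theta_0=1,\quad\theta_1=\alpha,\quad\theta_2=\alpha\beta,\quad\theta_3=\alpha\beta\alpha^{-1},\quad\theta_{t+4}=\varphi\theta_t\quad(t\in\Z).
\]
Write $H_t=\theta_t^{-1}H$. Consecutive terms of this sequence differ alternately by $\alpha^{\pm1}$ and $\beta^{\pm1}$.

\begin{lemma}\label{position}
The automorphism $\varphi$ has infinite order in $\Out(F_n)$. For every proper free factor $H$, one of the following holds:
\begin{itemize}
\item[-] for some $t\equiv0,3\pmod4$, neither $H_t$ nor $\alpha^{-1}H_t$ is $a$-full;
\item[-] for some $t\equiv0,1\pmod4$, neither $H_t$ nor $\beta^{-1}H_t$ is $b$-full.
\end{itemize}
\end{lemma}

\begin{proof}
Fix generators $h_i$ of $H$, and let $\|H_t\|$ be the sum of the lengths $|\theta_t^{-1}h_i|$ and $|\theta_t^{-1}(h_ih_j)|$. If $H_t$ is $a$-full, then one of these cyclic words involves $a_1$, by Serre's lemma. So by \eqref{notboth} and Lemma \ref{grow}, applying $\alpha^{\pm1}$ to an $a$-full term strictly increases $\|\cdot\|$. The same holds for $\beta^{\pm1}$ and a $b$-full term.

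Choose a term of minimal norm. By \eqref{notboth} and symmetry, we may suppose that it is not $a$-full. By minimality, the neighbouring term that differs from it by $\alpha^{\pm1}$ is not $a$-full either. These two terms have the form $H_t$, $\alpha^{-1}H_t$ with $t\equiv0,3$. For $\beta$, the corresponding pairs have $t\equiv0,1$.

Finally, take $H=\langle a_1\rangle$. It involves $a_1$ and is not $b$-full, so $\|H_1\|>\|H_0\|$. Then $H_1$ is $b$-full, for otherwise Lemma \ref{grow} would give the opposite inequality. So $H_1$ involves $b_1$ and is not $a$-full, and the argument repeats. Thus $\|H_t\|\to\infty$, and $\varphi$ has infinite order.
\end{proof}

\subsection{Twelve representations}
We consider six bases of $F_n$, each with one or two \emph{marked} letters.
\begin{itemize}
\item[-] Replace $a_2$ by $r=a_2c^{\pm1}$, and mark $r$.
\item[-] Replace $a_1,a_2$ by $r=a_1c^{\pm1}$ and $s=\alpha(r')$, where $r'=a_1a_2^{\pm1}$, and mark $r$ and $s$.
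\end{itemize}

\begin{lemma}\label{cubes}
If neither $H$ nor $\alpha^{-1}H$ is $a$-full, then for one of these bases no cube of a marked letter occurs in $H$.
\end{lemma}

\begin{proof}
If $H$ fails to wind around one of $a_2c^{\pm1}$, use a basis of the first kind. Otherwise $\alpha^{-1}H$ also winds around both, since $\alpha$ fixes $a_2$ and $c$ and preserves the subgroup generated by the letters other than $a_2$. So we can choose $r$ and $r'$ such that $H$ does not wind around $r$ and $\alpha^{-1}H$ does not wind around $r'$. Then $r^2$ does not occur in $H$ for the basis where $r$ replaces $a_1$. Likewise $s^2$ does not occur for the basis where $s$ replaces $a_1$.

We have $s=rga_2^{\pm1}$ with $g\in F_b$. To pass from the first of these bases to the marked one, substitute $a_2^{\pm1}=g^{-1}r^{-1}s$. The letters $s^{\pm1}$ do not cancel. Each piece between them is multiplied by elements of $F_b$, and then by at most one $r$ on the left and one $r^{-1}$ on the right. So $r^3$ does not occur. Starting from the second basis and substituting $a_2^{\mp1}=s^{-1}rg$, we see in the same way that $s^3$ does not occur.
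\end{proof}

For each marked basis, choose disjoint balls $B_\ell\subset\mathbb P^1(\Q_p)$, one for each generator $\ell$, which do not cover $\mathbb P^1(\Q_p)$. We define $\sigma\colon F_n\to\SL(\Q_p)$ as follows.

If $\ell$ is not marked, $\sigma(\ell)$ is a hyperbolic element playing ping-pong on two disjoint balls inside $B_\ell$. If $\ell$ is marked, $\sigma(\ell)$ has order $3$, and its non-trivial powers send the complement of $B_\ell$ into $B_\ell$. Such an element exists: take any element of order $3$ and a small ball disjoint from its two images, and conjugate so that this ball contains the complement of $B_\ell$.

These inclusions persist for $\rho$ in a neighbourhood $V_\sigma$ of $\sigma$, for the exponents $\pm1,\pm2$ of the marked letters and for all non-zero exponents of the others. Suppose that no cube of a marked letter occurs in $H$. Then for $\rho\in V_\sigma$, every non-trivial cyclic word of $H$ maps some ball properly into itself, and so is hyperbolic. Thus $H$ acts freely on the Bruhat--Tits tree, and $\rho(H)$ is discrete.

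This defines six representations $\sigma$, which we call of type $a$. Symmetry gives six more, of type $b$.

\begin{proof}[Proof of Theorem \ref{padic}]
Let $\sigma$ be of type $a$. Each of $\sigma$ and $\sigma\alpha$ kills the cube of an element of $R_a$, and hence kills $N_a$. The twisting word of $\beta$ lies in $[N_a,N_a]$. So the map $\rho\mapsto\rho\beta$ fixes $\sigma$ and $\sigma\alpha$, and is tangent to the identity at both points. It follows that $\sigma\theta_3=\sigma$, and that $\rho\mapsto\rho\varphi$ fixes $\sigma$ and is tangent to the identity there. For $\sigma$ of type $b$ the same holds, with $\theta_1$ in place of $\theta_3$.

In analytic coordinates at $\sigma$, the map $\rho\mapsto\rho\varphi$ is therefore an isometry of each small ball centred at $\sigma$ onto itself. Choose such a ball $U_\sigma\subset V_\sigma$ whose image under $\theta_3$ (respectively $\theta_1$) also lies in $V_\sigma$. Let $U$ be the product of the twelve balls, with repetitions if $N>12$. It is compact, open and $\varphi$-invariant. By Lemmas \ref{position} and \ref{notPS}, it contains no primitive-stable representation.

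Let $H$ be a proper free factor. Lemmas \ref{position} and \ref{cubes} give $t$ and $\sigma$ such that every element of $V_\sigma$ is discrete and faithful on $H_t$. If $\rho\in U$ and $i$ is the coordinate corresponding to $\sigma$, then $\rho_i\theta_t\in V_\sigma$. So $\rho_i(H)$ is discrete, and $\rho$ is not redundant.

It remains to prove density. The kernels of the twelve representations are non-trivial normal subgroups of $F_n$, so they have a common element $w\neq1$. Shrinking the balls, we may suppose that $\rho_i(w)\in\SL(\Z_p)$ for all $i$ and all $\rho\in U$. For almost every $\rho$, the $\rho_i$ are injective, and their adjoint representations are irreducible and pairwise non-isomorphic.

The closure $L$ of $\rho(F_n)$ is then a $p$-adic Lie group whose Lie algebra is a sum of factors $\mathfrak{sl}_2(\Q_p)$. It contains all the factors, because each $\rho_i(w)$ is bounded and of infinite order. So $L$ meets the $i$-th factor of $G$ in an open subgroup, which is normalized by the hyperbolic element $\rho_i(c_1)$. Such a subgroup contains the two unipotent groups contracted by $\rho_i(c_1)^{\pm1}$, and these generate $\SL(\Q_p)$. Hence $L=G$.
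\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} R. Brown, \emph{Anosov mapping class actions on the $SU(2)$-representation variety of a punctured torus}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{Ca} R. Canary, \emph{Dynamics on character varieties: a survey}, arXiv:1306.5832.

\bibitem{FGLM} G. Forni, W. Goldman, S. Lawton and C. Matheus, \emph{Non-ergodicity on $SU(2)$ and $SU(3)$ character varieties of the once-punctured torus}, Ann. H. Lebesgue 7 (2024).

\bibitem{Ge} T. Gelander, \emph{$\Aut(F_n)$ actions on representation spaces}, J. Algebra 656 (2024); arXiv:2212.11857.

\bibitem{GM} T. Gelander and Y. Minsky, \emph{The dynamics of $\Aut(F_n)$ on redundant representations}, Groups Geom. Dyn. 7 (2013); arXiv:1104.4774.

\bibitem{Gl} Y. Glasner, \emph{A zero-one law for random subgroups of some totally disconnected groups}, Transform. Groups 14 (2009).

\bibitem{Go1} W. Goldman, \emph{The modular group action on real $SL(2)$-characters of a one-holed torus}, Geom. Topol. 7 (2003).

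\bibitem{Go2} W. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, Eur. Math. Soc., 2009.

\bibitem{Lu} A. Lubotzky, \emph{Dynamics of $\Aut(F_n)$ actions on group presentations and representations}, arXiv:1109.0155.

\bibitem{MW} J. March\'e and M. Wolff, \emph{The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2}, Duke Math. J. 165 (2016).

\bibitem{Mi} Y. Minsky, \emph{On dynamics of $\Out(F_n)$ on $\mathrm{PSL}_2(\mathbb C)$ characters}, Israel J. Math. 193 (2013); arXiv:0906.3491.

\bibitem{Ru} H. R\"ussmann, \emph{Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition}, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{St} J. Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under, de Gruyter, 1999.

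\end{thebibliography}

\end{document}
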